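\documentclass{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,longtable}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\z}[1]{\underline{\mathbf{#1}}}

\title{Sarkisov links from Fano threefold complete intersections\\
of higher index: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duarte Guerreiro constructed Sarkisov links from all singular quasismooth Fano 3-fold weighted complete intersections of codimension 2 and Fano index at least 2. The links end with a conic bundle, a del Pezzo fibration of degree at most 3, or a non-quasismooth Fano 3-fold of codimension at most 2. We give a short proof of this theorem. A congruence modulo the Fano index shows that one Kawamata blowup is a weak Fano 3-fold, so the link exists without any flip being computed. The same congruence gives the Cox ring of the blowup, and a single formula then describes the end of the link in all 39 families.
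\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{Minimal Model Program} turns a uniruled 3-fold into a \emph{Mori fibre space}, and the outcome usually depends on the choices made along the way. A Fano 3-fold of Picard rank 1 is \emph{birationally rigid} when it is the only Mori fibre space in its birational class. The Sarkisov Program \cite{Co95} breaks every birational map between Mori fibre spaces into \emph{elementary links}, so one disproves rigidity by constructing links.

For quasismooth Fano 3-fold weighted complete intersections the question has been studied family by family; see the survey \cite{DGO}. A hypersurface is rigid exactly when its Fano index is 1 \cite{CPR,CP,ACP}. In codimension 2 and index 1, the general member is rigid in 19 of the 85 families; see \cite{Ok14,AZ}. The case of codimension 2 and higher index was settled by Duarte Guerreiro \cite{DG}, whose links are the starting point of later work such as \cite{Ok25}. Our purpose is to simplify the proof of the main theorem of \cite{DG}.

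\section*{Main results}

The families of codimension 2 and Fano index at least 2 come from \cite{BS1,BS2} and are numbered $86,\dots,125$. As in \cite{DG}, we leave out family 86, the smooth intersection of two quadrics. Put $I=\{87,\dots,125\}$ and
\begin{align*}
I_{Cb}&=\{87,112,113,118,119\},\\
I_{dP}&=\{88,89,90,91,103,114,116,120,121,122,123,124,125\},\\
I_{S}&=I\setminus(I_{Cb}\cup I_{dP}).
\end{align*}
A Fano 3-fold is \textbf{solid} if it is birational to no Mori fibre space with a base of positive dimension.

\begin{Thm}[{\cite[Theorem~1.3]{DG}}]\label{thm:main}
Let $X$ be any quasismooth member of a family in $I$.
\begin{enumerate}
\item If the family is in $I_{Cb}\cup I_{dP}$, then $X$ is not solid. More precisely:
\begin{enumerate}
\item for $I_{Cb}$, a Sarkisov link joins $X$ to a conic bundle over $\PP^2$, $\PP(1,1,2)$ or $\PP(1,2,3)$, so the base has at worst $A_1$ and $A_2$ points;
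\item for $I_{dP}$, a Sarkisov link joins $X$ to a del Pezzo fibration over $\PP^1$ of degree $1$, $2$ or $3$.
\end{enumerate}
\item If the family is in $I_S$, then a Sarkisov link joins $X$ to a terminal, non-quasismooth Fano 3-fold which is a weighted hypersurface or a complete intersection of codimension $2$.
\end{enumerate}
\end{Thm}

\begin{Cor}\label{cor:nonrigid}
No quasismooth member of a family in $I$ is birationally rigid.
\end{Cor}

Here, as in \cite{DG}, a Sarkisov link may be a composition of elementary links. Both proofs use compositions for the same five families, namely 91, 113, 123, 124 and 125. All the other links are elementary.

The proof in \cite{DG}, the only one we know of, embeds a Kawamata blowup $Y\to X$ in a toric variety of rank two. It restricts the toric 2-ray game to $Y$ wall by wall and identifies the flips in Brown's classification \cite{Br}. This is repeated for each ordering of the rays, and six families of index 4 need calculations of their own.

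We cross no walls. We attach to each variable its \emph{excess}, an integer determined by a congruence modulo the Fano index. The signs of the excesses show that $-K_Y$ is nef and big and is trivial on only finitely many curves. The ordinary Minimal Model Program then supplies the link. Its end is governed by the variables with the largest ratio of excess to weight. They are the coordinates of the new base, and treating them as constants gives the equations of the new generic fibre (Theorem~\ref{thm:end}). This one statement covers Fano 3-folds, del Pezzo fibrations and conic bundles in every index. It does not assume quasismoothness, so it can be applied twice.

Only family 124 needs an extra argument. A monomial substitution shows that it is birational to a del Pezzo fibration of degree 1. In \cite{DG} this family is handled by a general criterion from \cite{CDG}, and the degree is not computed.

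\paragraph{Earlier ideas.} No result of \cite{DG} is assumed, but the elementary links below are the ones found there. We also take from \cite{DG} the notion of a linear singularity, the fact that a certain coordinate line misses $X$, the two-step routes for families 91, 113, 123 and 125, and the curve on which to look for non-quasismooth points. For prime index, our excesses are the coefficients computed there when sections are lifted to $Y$. In index 1, linear singularities are Okada's distinguished points \cite{Ok14}, and the link from a general $X_{3,3}\subset\PP(1^5,2)$ is due to Grinenko \cite{Gr}. Proving nefness with sections that isolate a point goes back to \cite{CPR}; see also \cite{Ok18}. Obtaining a link from a weak Fano blowup is classical; see \cite{Co00} and \cite[\S10]{Pr}. For Cox rings of blowups as Rees algebras see \cite{HKL}. We do not recover the types of the flips, or the classification of maximal centres, obtained in \cite{DG}.

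\paragraph{Structure of the paper.} Section~\ref{sect:notation} fixes notation. Section~\ref{sect:prelim} constructs the link and computes its end. Sections~\ref{sect:nonsolid} and~\ref{sect:fano} deduce the two parts of Theorem~\ref{thm:main}. The numerical data are collected in the table of Section~\ref{sect:table}.

\section{Notation}\label{sect:notation}

We work over $\CC$. Fano 3-folds and Mori fibre spaces are $\QQ$-factorial and terminal. For a Weil divisor $A$ on $V$ we put $R(V,A)=\bigoplus_{m\ge0}H^0(V,mA)$. We write $M\in F$ if the monomial $M$ occurs in the polynomial $F$. The coordinate point of a variable $w$ is $\mathbf p_w$.

Each family in $I$ is encoded by a \textbf{type} $(\iota;a_1,a_2,a_3,a_4)$, listed in Section~\ref{sect:table}. A member is
\[
X\colon (F=G=0)\subset\PP(a_0,\dots,a_4,r)=\Proj\CC[x_0,\dots,x_4,\xi],
\]
where
\[
a_0=\iota,\qquad r=a_1+a_2,\qquad d_1=\deg F=r+a_3,\qquad d_2=\deg G=r+a_4 .
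\]
Neither the weights nor the degrees are ordered. Let $I_4=\{118,119,121,122,123,124\}$. The following facts are read from the table.
\begin{itemize}
\item[(T1)] We have $\gcd(r,\iota a_1)=1$, and every weight is smaller than both $d_1$ and $d_2$. Except in family 118, we have $a_3,a_4\le r$.
\item[(T2)] Outside $I_4$, the index $\iota$ divides $a_1$, $d_1$ and $d_2$.
\item[(T3)] In $I_4$, we have $\iota=4$, $d_1\equiv0$ and $a_1\equiv d_2\equiv2\pmod 4$. Moreover $\max(a_2,a_3)$ is at least $d_2/2$ and does not divide $d_1$.
\end{itemize}

\section{Preliminaries}\label{sect:prelim}

\subsection{Standard results}

Besides the 3-fold Minimal Model Program \cite{KM,Mo}, we quote three results.
\begin{itemize}
\item A quasismooth well formed weighted complete intersection $X$ of dimension 3 has $\Cl(X)=\ZZ A$, where $\mathcal O_X(A)=\mathcal O_X(1)$. Its homogeneous coordinate ring is $R(X,A)$, and $-K_X\sim\iota A$, where $\iota$ is the sum of the weights minus the sum of the degrees \cite{Do,PST}.
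\item At a terminal point $\frac1r(1,b,r-b)$ of a Fano 3-fold $X$, the blowup $\varphi\colon Y\to X$ with these weights is an extremal extraction of a prime divisor $E$. The 3-fold $Y$ is $\QQ$-factorial and terminal, and $K_Y=\varphi^*K_X+\frac1rE$. This is the \textbf{Kawamata blowup} \cite{Ka}.
\item Every birational map between 3-fold Mori fibre spaces is a composition of elementary Sarkisov links \cite{Co95}.
\end{itemize}

We recall the 2-ray game in its easiest case.

\begin{Lem}\label{lem:game}
Let $\varphi\colon Y\to X$ be a Kawamata blowup of a Fano 3-fold of Picard rank $1$. Suppose that $-K_Y$ is nef and big and is trivial on only finitely many curves. Then $\varphi$ initiates an elementary link
\[
X\xleftarrow{\ \varphi\ }Y\dashrightarrow Y'\xrightarrow{\ \psi\ }W.
\]
The middle map is small, and $\psi$ is either a Mori fibre space or the contraction of a divisor other than $E$ to a Fano 3-fold of Picard rank $1$.
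\end{Lem}

\begin{proof}
Consider the extremal ray of $Y$ not contracted by $\varphi$. If it is $K_Y$-trivial, the anticanonical morphism contracts it and is small, and we flop it. Otherwise it is $K_Y$-negative, and we flip it if its contraction is small. After a flop or a flip, the canonical class is non-negative on the new ray. It is not nef, so it is negative on the other ray, with which we continue. Flips terminate, so we reach a $K$-negative contraction $\psi$ which is not small.

The divisor $E$ is negative on the ray of $\varphi$. Being effective, it is positive on the other ray, hence negative on the flopped or flipped ray, and so on. Thus $E$ is positive on the ray of $\psi$ and is not its exceptional divisor.
\end{proof}

\subsection{Linear cyclic quotient singularities}

The next definition allows $\iota=1$ and does not ask for quasismoothness.

\begin{Def}\label{def:linear}
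A \textbf{linear model} of type $(\iota;a_1,a_2,a_3,a_4)$ is a Fano 3-fold $X$ with $\Cl(X)=\ZZ A$ and $-K_X\sim\iota A$, together with a presentation
\[
R:=R(X,A)=\CC[x_0,\dots,x_4,\xi]/(F,G),\qquad F=\xi x_3+f,\quad G=\xi x_4+g .
\]
The weights and degrees are as in Section~\ref{sect:notation}, $\gcd(r,\iota a_1)=1$, and $f,g\in\CC[x_0,\dots,x_4]$ have no linear terms.
\end{Def}

Fix a linear model. The \textbf{excess} of $\xi$ is $-1$. The excess of $x_i$ is the integer $e_i$ determined by
\begin{equation}\label{eq:excess}
a_i+re_i\equiv0\pmod\iota,\qquad 0\le e_0,e_1,e_2<\iota,\qquad 0<e_3,e_4\le\iota .
\end{equation}
Thus $e_0=0$, and $a_1+a_2=r$ gives $e_1+e_2=\iota-1$. By symmetry we may assume $e_3\le e_4$.

Extend the excess additively to monomials. The degree $m$ and the excess $e$ of any monomial form a point of the lattice
\[
\Lambda=\{(m,e)\in\ZZ^2 : m+re\equiv 0 \pmod\iota\}.
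\]
The key remark is that \emph{every monomial of $f$ has excess at least $e_3-1$, the excess of $\xi x_3$}. Indeed, its excess is non-negative and congruent to $e_3-1$ modulo $\iota$, and $0\le e_3-1<\iota$. In the same way every monomial of $g$ has excess at least $e_4-1$. The \textbf{initial forms} $f_0$ and $g_0$ are the parts of $f$ and $g$ of excess exactly $e_3-1$ and $e_4-1$. We put $F_0=\xi x_3+f_0$ and $G_0=\xi x_4+g_0$.

Let $b_i=(a_i+re_i)/\iota$. Then $b_0=1$, $b_1+b_2=r$ and $\iota b_i\equiv a_i\pmod r$. So $\mathbf p_\xi\in X$ is a terminal point $\frac1r(1,b_1,b_2)$ with orbifold coordinates $x_0,x_1,x_2$. Let $\varphi\colon Y\to X$ be its Kawamata blowup.

Given $0\neq h\in R_m$, set $\xi=1$ and expand $h$ as a power series in $x_0,x_1,x_2$. Let $b(h)$ be its order for the weights $(1,b_1,b_2)$, and define $e(h)$ by $\iota b(h)=m+re(h)$. The proper transform $D_h$ of $(h=0)$ has class $m\varphi^*A-\frac{b(h)}{r}E$. Equivalently,
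\begin{equation}\label{eq:class}
\iota D_h\sim_\QQ -mK_Y-e(h)E .
\end{equation}

\begin{Lem}\label{lem:order}
Let the homogeneous polynomial $H$ represent $h\ne0$. Let $e$ be the least excess of a monomial of $H$, and let $H_0$ be the part of $H$ of excess $e$. Then $e(h)\ge e$, with equality unless $H_0\in(F_0,G_0,\xi-1)$.
\end{Lem}

\begin{proof}
Give $x_i$ the order $b_i$ for $0\le i\le4$, and give $\xi$ the order $0$. A monomial of degree $m$ and excess $e$ has order $(m+re)/\iota$. By the key remark, $f$ and $g$ have orders at least $b_3$ and $b_4$, and their parts of those orders are $f_0$ and $g_0$.

The power series for $(x_3,x_4)$ is the limit of the iteration $(x_3,x_4)\mapsto(-f,-g)$ started at $(0,0)$. So its two entries have orders at least $b_3$ and $b_4$. Their parts $\bar x_3,\bar x_4$ of those orders solve $x_3+f_0=x_4+g_0=0$. Hence $b(h)\ge(m+re)/\iota$, and the part of $h$ of that order is $H_0(x_0,x_1,x_2,\bar x_3,\bar x_4,1)$.

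Comparing excesses, we see that $f_0$ involves neither $x_3$ nor $x_4$, and that $g_0$ does not involve $x_4$. So the substitution $(x_3,x_4,\xi)\mapsto(\bar x_3,\bar x_4,1)$ has kernel $(F_0,G_0,\xi-1)$.
\end{proof}

\begin{Prop}\label{prop:weakfano}
For every linear model, $-K_Y$ is nef and big and is trivial on only finitely many curves. Hence $\varphi$ initiates an elementary Sarkisov link.
\end{Prop}

\begin{proof}
By Lemma~\ref{lem:order}, $e(x_i)\ge0$ for all $i$, and $e(x_3),e(x_4)>0$.

Let $C\subset Y$ be an irreducible curve. If $C\subset E$ or $C\cap E=\emptyset$, then $-K_Y\cdot C>0$. Otherwise $E\cdot C>0$. Some $x_i$ is not identically zero on $\varphi(C)$, because $x_0,\dots,x_4$ vanish together only at $\mathbf p_\xi$. For any such $i$ we have $D_{x_i}\cdot C\geq0$, so \eqref{eq:class} gives
\[
a_i(-K_Y\cdot C)\ge e(x_i)\,E\cdot C\ge0 .
\]
Thus $-K_Y$ is nef, and $K_Y\cdot C=0$ forces $\varphi(C)\subset(x_3=x_4=0)$.

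This locus contains no surface. As $\Cl(X)=\ZZ A$, the equation of such a surface would divide both $x_3$ and $x_4$ in $R$. That is impossible, since $x_3$ and $x_4$ are linearly independent in $R_+/R_+^2$.

Finally, $-K_Y$ is a positive combination of the big divisor $\varphi^*(-K_X)=-K_Y+\frac1rE$ and the effective divisor $D_{x_3}$. So it is big, and Lemma~\ref{lem:game} applies.
\end{proof}

\subsection{The end of the link}

We write $(m,e)$ for the class $\frac1\iota(-mK_Y-eE)$. Thus
\[
-K_Y=(\iota,0),\qquad E=(0,-\iota),\qquad D_h=(\deg h,e(h)).
\]
Give $x_i$ the class $(a_i,e_i)$, give $\xi$ the class $(r,-1)$, and let $u$ be a new variable of class $(0,-\iota)$. By the key remark, we can multiply each monomial of $f$ and $g$ by a non-negative power of $u$ to obtain $\Lambda$-homogeneous polynomials
\[
\widetilde F=\xi x_3+\widetilde f,\qquad \widetilde G=\xi x_4+\widetilde g .
\]
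They become $F,G$ at $u=1$ and $F_0,G_0$ at $u=0$.

\begin{Prop}\label{prop:cox}
If $f_0$ and $g_0$ are coprime, then $\Cl(Y)=\Lambda$ and
\[
\Cox(Y)=\CC[u,x_0,\dots,x_4,\xi]/(\widetilde F,\widetilde G).
\]
\end{Prop}

\begin{proof}
By hypothesis $u,\xi,\widetilde F,\widetilde G$ is a regular sequence. It is homogeneous for the positive grading $Nm-e$, where $N\gg0$, so it is regular in any order. Hence $\xi$ is not a zero divisor modulo $(F_0,G_0)$, and $u$ is not a zero divisor modulo $(\widetilde F,\widetilde G)$. We use these two facts through the following remark, which is proved by comparing lowest and highest terms.
\begin{itemize}
\item[$(*)$] If $s$ is homogeneous of non-zero degree and is not a zero divisor, then $s-1$ divides no non-zero homogeneous element.
\end{itemize}

Given $0\ne h\in R_m$, choose a representative $H$ whose least excess $e$ is as large as possible. Then $H_0\notin(F_0,G_0)$, for otherwise subtracting the corresponding combination of $F$ and $G$ would increase $e$. By $(*)$ and Lemma~\ref{lem:order} we get $e(h)=e$. In particular $D_h\in\Lambda$. The exact sequence $0\to\ZZ E\to\Cl(Y)\to\Cl(X)\to0$ now gives $\Cl(Y)=\Lambda$.

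The effective divisors on $Y$ are the divisors $D_h+kE$ with $k\ge0$. So the sections of the class $(m,e)$ are the $h\in R_m$ with $e(h)\ge e$. We have just shown that they are spanned by the monomials of degree $m$ and excess at least $e$. Therefore setting $u=1$ maps the part of class $(m,e)$ of $\CC[u,x_0,\dots,x_4,\xi]/(\widetilde F,\widetilde G)$ onto this space of sections. The map is injective by $(*)$.
\end{proof}

Let $\cZ$ be the set of variables $x_i$ for which $e_i/a_i$ is maximal. Their classes generate a cyclic group $\ZZ(\alpha,\beta)\subset\Lambda$ with $\alpha,\beta>0$. Put
\begin{equation}\label{eq:newdeg}
S=\Proj\CC[\cZ],\qquad K=\CC(S),\qquad \deg'(m,e)=\frac{\beta m-\alpha e}{\iota}.
\end{equation}

\begin{Thm}\label{thm:end}
Let $X$ be a linear model with coprime initial forms. Then the link initiated by $\varphi$ ends with a Mori fibre space $V/S$.

Suppose also that $(\alpha,\beta)$ is primitive in $\Lambda$. Then the generic fibre $V_K$ has class group $\ZZ A'$ and anticanonical class $\beta A'$, and
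\[
R(V_K,A')\simeq K[u,\xi,x_i : x_i\notin\cZ]/(\widetilde F,\widetilde G).
\]
Here the grading is $\deg'$, and the variables in $\cZ$ are specialised to elements of $K^*$. If $\cZ=\{z\}$, then $V=V_K$ is a Fano 3-fold and the specialisation is $z=1$.
\end{Thm}

\begin{proof}
The form $\deg'$ vanishes on $\cZ$. It is positive on the other generators of $\Cox(Y)$ and on $\widetilde F,\widetilde G$. Hence the effective cone of $Y$ is spanned by $E$ and the ray $\ell=\mathbb R_+(\alpha,\beta)$, and the sections with class in $\ell$ form the polynomial ring $\CC[\cZ]$. The same holds on the 3-fold $Y'$ of Lemma~\ref{lem:game}.

Suppose that $\psi\colon Y'\to W$ is a fibration. The pull-back of an ample divisor spans a boundary ray of the effective cone. This ray is $\ell$, as no multiple of $E$ moves. So $W=\Proj\CC[\cZ]=S$, and $V=Y'$.

Suppose that $\psi$ is divisorial. Its exceptional divisor spans a boundary ray and is not $E$, so it lies in $\ell$. No multiple of it moves, so $\cZ$ is a single variable $z$ and the divisor is $D_z$. Then $V=W$ and $S$ is a point.

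In both cases, the prime divisors of $Y$ that do not appear on $V_K$ are exactly those with class in $\ell$. In the first case this is because a prime divisor misses the generic fibre exactly when it is $\psi$-trivial. These divisors are cut out by elements of the set $\Sigma$ of non-zero homogeneous polynomials in $\cZ$. Thus $\Cl(V_K)=\Lambda/\ZZ(\alpha,\beta)$.

Now let $(\alpha,\beta)$ be primitive. As $\Lambda$ has index $\iota$ in $\ZZ^2$, we can write $\Lambda=\ZZ L\oplus\ZZ(\alpha,\beta)$ with $\deg'L=1$. Let $A'$ be the image of $L$. The anticanonical class is $\beta A'$, because $\deg'(\iota,0)=\beta$. A section of $nA'$ on $V_K$ is a rational section of $nL$ on $Y$ with poles only along the discarded divisors. In other words, it is an element of $\Sigma^{-1}\Cox(Y)$ of class $nL$. If $\zeta$ is a Laurent monomial in $\cZ$ of class $(\alpha,\beta)$, it follows that
\[
R(V_K,A')\simeq\Sigma^{-1}\Cox(Y)/(\zeta-1).
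\]
Since $\Sigma^{-1}\CC[\cZ]=K[\zeta^{\pm1}]$, this is the ring in the statement.
\end{proof}

\subsection{The 39 families}

We now check the hypotheses of Theorem~\ref{thm:end}. We use the following immediate consequence of quasismoothness.
\begin{itemize}
\item[(Q)] If $\mathbf p_w\in X$, then each of $F$ and $G$ contains a monomial $w^ky$, where $y\neq w$ is a variable.
\end{itemize}

\begin{Lem}\label{lem:form}
Every quasismooth member $X$ of a family in $I$ is a linear model of the type listed in the table.
\end{Lem}

\begin{proof}
It is enough to find coordinates in which a variable $\xi$ of weight $r$ occurs at most linearly. For then $F=\xi l_3+f$ and $G=\xi l_4+g$, with $l_3,l_4,f,g$ free of $\xi$. By (T1), $f$ and $g$ have no linear terms. By quasismoothness at $\mathbf p_\xi$, the linear parts of $l_3$ and $l_4$ are independent. So we can take $l_3,l_4$ as the coordinates $x_3,x_4$.

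Outside family 118 we have $d_1,d_2\le2r$. If $k$ of the equations have degree $2r$, then $k+1$ variables have weight $r$. The $k$ equations have a common zero in the $\PP^k$ with these coordinates, and we move it to $\mathbf p_\xi$.

In family 118 we have $(d_1,d_2)=(8,6)$ and $a_3=5$. Consider the line $\PP(3,3)$. Both $F$ and the derivatives of $G$ with respect to the other four variables vanish on it. By quasismoothness, $G$ has two simple zeros on the line. By (Q) at $\mathbf p_{x_3}$, the derivative $\partial F/\partial x_3$ restricts to a non-zero linear form on the line. Move to $\mathbf p_\xi$ a zero of $G$ at which this form does not vanish. Then $\xi^2\notin G$, and we may assume that $\xi x_3$ occurs in $F$ with coefficient 1. The terms $\xi^2q(x_1,x_2)$ of $F$ are removed by $x_3\mapsto x_3-\xi q$, and $G$ stays linear in $\xi$.
\end{proof}

By (T2) and (T3), the excesses are
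\begin{equation}\label{eq:values}
(e_1,e_2,e_3,e_4)=
\begin{cases}
(0,\iota-1,1,1)&\text{outside } I_4,\\
(2,1,1,3)&\text{in } I_4.
\end{cases}
\end{equation}

\begin{Lem}\label{lem:coprime}
Let $X$ be as in Lemma~\ref{lem:form}. Then $X$ misses the line $\Gamma\colon(x_2=x_3=x_4=\xi=0)$, and its initial forms are coprime.
\end{Lem}

\begin{proof}
The integer $\gcd(a_0,a_1)$ divides $d_1$ and $d_2$ but none of $a_2,a_3,a_4,r$. So along $\Gamma$ only the derivatives of $F$ and $G$ with respect to $x_0$ and $x_1$ can be non-zero. At a point of $X\cap\Gamma$, Euler's relation would make the two gradients dependent. Hence $X\cap\Gamma=\emptyset$.

Outside $I_4$, the forms $f_0$ and $g_0$ are the restrictions of $F$ and $G$ to $\Gamma$. So they are coprime.

In $I_4$ we have $f_0=cx_0^{d_1/4}$, and $c\ne0$ because $\mathbf p_{x_0}\notin X$. It remains to find a monomial of $g_0$ not divisible by $x_0$. Let $w$ be one of $x_2,x_3$ of largest weight. By (T3), either $w^2\in G$, or $\mathbf p_w\in X$ and (Q) gives $wy\in G$. The excess of $wy$ is $2$ modulo $4$, so $y\in\{x_2,x_3\}$. In both cases the monomial has excess $2$ and lies in $g_0$.
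\end{proof}

The set $\cZ$ is found from \eqref{eq:values} and is marked in the table. We get $\beta=1$ except in families 113, 117, 123, 124 and 125. There $(\alpha,\beta)$ is $(1,2)$, $(5,2)$, $(2,2)$, $(7,3)$ and $(3,4)$ respectively. In family 123 we have $(1,1)\notin\Lambda$. So $(\alpha,\beta)$ is always primitive, and Theorem~\ref{thm:end} applies in full to every quasismooth member of every family. Its output is the last column of the table.

\begin{Ex}
In the 25 families of index 2, the set $\cZ$ consists of those of $x_2,x_3,x_4$ that have the least weight $\alpha$. The new equations have degrees $d_1/2$ and $d_2/2$, and
\[
\deg'(u,\xi,x_0,x_1,x_i)=\Big(\alpha,\ \frac{r+\alpha}2,\ 1,\ \frac{a_1}2,\ \frac{a_i-\alpha}2\Big),\qquad i=2,3,4 .
\]
Family 100 has type $(2;4,7,1,3)$, so $\cZ=\{x_3\}$. At $x_3=1$ the equation $\widetilde F=0$ eliminates $\xi$. What remains is $V_7\subset\PP(1,1,2,3,1)$, with coordinates $u,x_0,x_1,x_2,x_4$.
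\end{Ex}

\section{Non Solid Families}\label{sect:nonsolid}

In this section we prove the first part of Theorem~\ref{thm:main}. In four families we apply Theorem~\ref{thm:end} twice.

\begin{Lem}\label{lem:iterate}
Let $X$ be a quasismooth member of family $91$, $113$, $123$ or $125$. Then $V$ is a linear model with coprime initial forms. Its type is, respectively,
\[
(1;1,1,1,1),\qquad(2;2,1,1,1),\qquad(2;2,3,1,1),\qquad(4;4,3,1,5).
\]
The last three are the types of families $87$, $89$ and $120$.
\end{Lem}

\begin{proof}
We have $\cZ=\{z\}$, where $z=x_1$ in family 123 and $z=x_2$ otherwise. Put $z=1$ in $\widetilde F,\widetilde G$, and let $u$ take the place of $z$ in the list of variables. By Theorem~\ref{thm:end} and \eqref{eq:newdeg}, this presents $V$ as a linear model of the stated type. There are no linear terms, as both degrees exceed all the weights.

The new excesses are given by the first line of \eqref{eq:values}, with the new index. So the new initial forms $f_0',g_0'$ are the parts of new excess $0$. In families 91, 113 and 125 they restrict to $f_0,g_0$ on the $(x_0,x_1)$-plane, so they are coprime.

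In family 123 we have $F|_\Gamma=P(x_0,x_1^2)$ and $G|_\Gamma=x_1Q(x_0,x_1^2)$ for binary cubics $P$ and $Q$. These are coprime, as $X\cap\Gamma=\emptyset$. Since $x_1^2$ has excess $4$, we get $f_0'=P(x_0,u)$ and $g_0'=Q(x_0,u)$.
\end{proof}

\subsection{Conic Bundles}

\begin{Thm}\label{thm:cb}
Part 1(a) of Theorem~\ref{thm:main} holds.
\end{Thm}

\begin{proof}
For the types of families 87, 112, 118 and 119, the set $\cZ$ has three elements. Their weights are $(1,1,1)$, $(1,1,2)$, $(1,2,3)$ and $(1,2,3)$. By Theorem~\ref{thm:end}, the link ends with a Mori fibre space over the plane with these weights, that is, with a conic bundle. Lemma~\ref{lem:iterate} takes family 113 to the type of family 87.
\end{proof}

\subsection{del Pezzo Fibrations}

\begin{Prop}\label{prop:dp}
Part 1(b) of Theorem~\ref{thm:main} holds for the families in $I_{dP}\setminus\{124\}$.
\end{Prop}

\begin{proof}
By Lemma~\ref{lem:iterate}, it is enough to treat the type $(1;1,1,1,1)$ and the types of families 88, 89, 90, 103, 114, 116, 120, 121 and 122. For each of them $\cZ$ has two elements and $\beta=1$. By Theorem~\ref{thm:end}, the link ends with a del Pezzo fibration over $\PP^1$. The anticanonical ring of its generic fibre is a complete intersection with five generators and two relations.

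The Hilbert series of this ring shows that the degree of the fibre is $\deg'\widetilde F\cdot\deg'\widetilde G$ divided by the product of the five weights. These numbers are in the table. The degree is $1$ for family 103, it is $2$ for families 90 and 116, and it is $3$ otherwise.
\end{proof}

\subsubsection{The exceptional case}

\begin{Prop}\label{prop:124}
A Sarkisov link joins every quasismooth member $X$ of family $124$ to a del Pezzo fibration of degree $1$ over $\PP^1$.
\end{Prop}

\begin{proof}
Let $x,y,z,t,v,w$ be the variables of weights $4,5,6,7,9,11$. Listing the monomials of degrees 20 and 18 and using Lemma~\ref{lem:form}, we have
\begin{align*}
F&=wv+c_1x^5+c_2y^4+c_3t^2z+\langle vyz,\ vxt,\ tx^2y,\ x^2z^2,\ xy^2z\rangle,\\
G&=wt+c_4v^2+\gamma_1vxy+\gamma_2x^2y^2+\gamma_3x^3z+\langle t^2x,\ tyz,\ z^3\rangle,
\end{align*}
where the brackets stand for linear combinations. Applying (Q) at $\mathbf p_x,\mathbf p_y,\mathbf p_t,\mathbf p_v$ shows that $c_1c_2c_3c_4\neq0$.

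Let $U=X\setminus(yzt=0)$ and $\lambda=yt/z^2$. As $\deg z-\deg y=1$, every point of $U$ has a unique representative with $y=z$. In particular $U$ is smooth. Write this representative as
\[
y=z=\frac1{s_3},\qquad t=\frac\lambda{s_3},\qquad x=\frac{s_1}{s_3},\qquad v=\frac{s_2}{s_3^2}.
\]
The equation $G=0$ determines $w$. The remaining equation $\lambda s_3^5F-s_2s_3^4G=0$ reads
\begin{equation}\label{eq:sextic}
c_1\lambda s_1^5-s_2\big(c_4s_2^2+\gamma_1s_1s_2+\gamma_2s_1^2+\gamma_3s_1^3\big)+s_3\big(c_2\lambda+c_3\lambda^3s_3+l\big)=0 ,
\end{equation}
where $l$ is a linear combination of $s_1,s_1^2,s_2,s_1s_2$ over $K=\CC(\lambda)$.

Give $s_i$ the weight $i$ for $i=1,2,3$, and homogenise \eqref{eq:sextic} with a variable $s_0$ of weight 1. We get a sextic surface $T\subset\PP_K(1,1,2,3)$. Its equation contains $s_2^3$ and $s_3^2$, so $T$ misses the singular points of the ambient space. Let $C_0$ and $C_3$ be the curves $s_0=0$ and $s_3=0$ on $T$. We examine three pieces of $T$.
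\begin{itemize}
\item The complement of $C_0\cup C_3$ is the generic fibre of $\lambda\colon U\to\PP^1$, so it is smooth. Its class group is a quotient of $\Cl(U)$. The latter is zero, because $(y=0)$ and $(z=0)$ generate $\Cl(X)$.
\item The curve $C_0$ is $c_3\lambda^3s_3^2+c\,s_1s_2s_3=c_4s_2^3$ for some $c\in K$. It is integral, and it is singular only at $s_2=s_3=0$. At that point $T$ is smooth because of the term $s_0s_1^5$.
\item The curve $C_3$ is $c_1\lambda s_0s_1^5=c_4s_2^3+\cdots$. This equation is linear in $\lambda$ with coprime coefficients, so $C_3$ is integral over $K$. In the chart $s_0=1$ it is the generic member of a pencil whose only base point is the origin. So it is smooth away from the origin, by Bertini's theorem. At the origin $T$ is smooth because of the term $c_2\lambda s_3$.
\end{itemize}
A surface is smooth wherever a Cartier divisor on it is smooth. Hence $T$ is a smooth del Pezzo surface of degree 1. Moreover $\Pic(T)$ is generated by $C_0$ and $C_3\sim3C_0$, so it has rank 1.

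Choose a smooth projective model of $X$ over $\PP^1$ with generic fibre $T$, and run the Minimal Model Program over $\PP^1$. As $T$ has Picard rank 1, no birational step changes it, and it has no morphism onto a curve. So the program ends with a Mori fibre space over $\PP^1$ with generic fibre $T$. By \cite{Co95}, the map from $X$ to this fibration is a composition of elementary links.
\end{proof}

Theorem~\ref{thm:cb} and Propositions~\ref{prop:dp} and~\ref{prop:124} prove the first part of Theorem~\ref{thm:main}.

\section{Sarkisov Links to Fano 3-folds}\label{sect:fano}

\begin{Thm}\label{thm:fano}
Let $X$ be a quasismooth member of a family in $I_S$. Then $\varphi$ initiates an elementary link to a Fano 3-fold $V$ which is a weighted hypersurface or a complete intersection of codimension $2$. Moreover $V$ is not quasismooth and is not isomorphic to $X$.
\end{Thm}

\begin{proof}
From the table, $\cZ=\{z\}$, where $z$ is $x_2$ or $x_3$. Let $y$ be the other of these two variables. By Theorem~\ref{thm:end}, $V$ is a $\QQ$-factorial terminal Fano 3-fold. Its affine cone $\Spec R(V,A')$ is given by
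\[
\widetilde F|_{z=1}=\widetilde G|_{z=1}=0
\]
in the space with coordinates $u,\xi,x_0,x_1,y,x_4$. If $z=x_3$, the first equation eliminates $\xi$, and $V$ is a hypersurface. If $z=x_2$, the table shows that both degrees exceed all the weights, and $V$ has codimension 2.

The family is not in $I_4$, so $\widetilde F$ and $\widetilde G$ have classes $(d_1,0)$ and $(d_2,0)$. By \eqref{eq:values} and (T1), each of their monomials is either divisible by $u$ or $\xi$, or is a non-linear monomial in $x_0,x_1$. Hence the cone contains the plane $\Pi\colon(u=\xi=x_0=x_1=0)$. Along $\Pi$, only the columns of the Jacobian matrix that correspond to $u$ and $\xi$ can be non-zero.

Let $J$ be the determinant of these two columns. Since $\xi/u$ and $x_1x_2$ have the same class $(r,\iota-1)$, the polynomial $J$ is homogeneous of degree
\[
\deg'\frac{\xi x_3\cdot\xi x_4}{u\,\xi}=\deg'(x_1x_2x_3x_4)>0 .
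\]
So $J$ vanishes at a point of $\Pi$ other than the origin, and the cone is singular there. Thus $V$ is not quasismooth.

The cones over $X$ and $V$ are intrinsic, because $A$ and $A'$ are the ample generators of the class groups. Therefore $V\not\simeq X$.
\end{proof}

This completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:nonrigid}.

\section{The Table}\label{sect:table}

The third column gives the type, with the weights of the variables in $\cZ$ underlined. The last column gives the end of the elementary link, computed from Theorem~\ref{thm:end} with \eqref{eq:newdeg} and \eqref{eq:values}.
\begin{itemize}
\item For one underlined weight we list the Fano 3-fold $V$, with $\xi$ eliminated when possible.
\item For two we list the generic fibre of the del Pezzo fibration. The symbol $dP_n$ records its degree $n$.
\item For three we list the base of the conic bundle.
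\end{itemize}
The last row is the auxiliary type of Lemma~\ref{lem:iterate}.

{\small
\begin{longtable}{rlll}
\toprule
No. & $X$ & $(\iota;a_1,a_2,a_3,a_4)$ & End of the link\\
\midrule
\endhead
87 & $X_{4,4}\subset\PP(1,1,1,2,2,3)$ & $(2;2,\z1,\z1,\z1)$ & conic bundle over $\PP^2$\\
88 & $X_{4,6}\subset\PP(1,1,2,2,3,3)$ & $(2;2,\z1,\z1,3)$ & $dP_3$: $V_{2,3}\subset\PP_K(1,1,1,1,2)$\\
89 & $X_{6,6}\subset\PP(1,1,2,2,3,5)$ & $(2;2,3,\z1,\z1)$ & $dP_3$: $V_{3,3}\subset\PP_K(1,1,1,1,3)$\\
90 & $X_{6,8}\subset\PP(1,1,2,3,4,5)$ & $(2;4,\z1,\z1,3)$ & $dP_2$: $V_{3,4}\subset\PP_K(1,1,1,2,3)$\\
91 & $X_{6,6}\subset\PP(1,2,2,3,3,3)$ & $(2;2,\z1,3,3)$ & $V_{3,3}\subset\PP(1,1,1,1,1,2)$\\
92 & $X_{6,8}\subset\PP(1,2,2,3,3,5)$ & $(2;2,3,\z1,3)$ & $V_4\subset\PP^4$\\
93 & $X_{6,10}\subset\PP(1,2,2,3,5,5)$ & $(2;2,3,\z1,5)$ & $V_5\subset\PP(1,1,1,1,2)$\\
94 & $X_{8,10}\subset\PP(1,2,2,3,5,7)$ & $(2;2,5,\z1,3)$ & $V_5\subset\PP(1,1,1,1,2)$\\
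95 & $X_{8,10}\subset\PP(1,2,3,4,5,5)$ & $(2;4,\z1,3,5)$ & $V_{4,5}\subset\PP(1,1,1,2,2,3)$\\
96 & $X_{8,12}\subset\PP(1,2,3,4,5,7)$ & $(2;4,3,\z1,5)$ & $V_6\subset\PP(1,1,1,2,2)$\\
97 & $X_{10,14}\subset\PP(1,2,2,5,7,9)$ & $(2;2,7,\z1,5)$ & $V_7\subset\PP(1,1,1,2,3)$\\
98 & $X_{10,12}\subset\PP(1,2,3,4,5,9)$ & $(2;4,5,\z1,3)$ & $V_6\subset\PP(1,1,1,2,2)$\\
99 & $X_{10,12}\subset\PP(1,2,3,5,6,7)$ & $(2;6,\z1,3,5)$ & $V_{5,6}\subset\PP(1,1,1,2,3,4)$\\
100 & $X_{12,14}\subset\PP(1,2,3,4,7,11)$ & $(2;4,7,\z1,3)$ & $V_7\subset\PP(1,1,1,2,3)$\\
101 & $X_{10,12}\subset\PP(2,2,3,5,5,7)$ & $(2;2,5,\z3,5)$ & $V_6\subset\PP(1,1,1,1,3)$\\
102 & $X_{10,14}\subset\PP(2,2,3,5,7,7)$ & $(2;2,5,\z3,7)$ & $V_7\subset\PP(1,1,1,2,3)$\\
103 & $X_{10,12}\subset\PP(2,3,3,4,5,7)$ & $(2;4,\z3,\z3,5)$ & $dP_1$: $V_{5,6}\subset\PP_K(1,1,2,3,5)$\\
104 & $X_{14,16}\subset\PP(1,2,5,7,8,9)$ & $(2;8,\z1,5,7)$ & $V_{7,8}\subset\PP(1,1,2,3,4,5)$\\
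105 & $X_{12,14}\subset\PP(2,2,3,5,7,9)$ & $(2;2,7,\z3,5)$ & $V_7\subset\PP(1,1,1,2,3)$\\
106 & $X_{14,18}\subset\PP(2,2,3,7,9,11)$ & $(2;2,9,\z3,7)$ & $V_9\subset\PP(1,1,2,3,3)$\\
107 & $X_{12,14}\subset\PP(2,3,4,5,7,7)$ & $(2;4,\z3,5,7)$ & $V_{6,7}\subset\PP(1,1,2,2,3,5)$\\
108 & $X_{14,16}\subset\PP(2,3,4,5,7,11)$ & $(2;4,7,\z3,5)$ & $V_8\subset\PP(1,1,2,2,3)$\\
109 & $X_{18,22}\subset\PP(2,2,5,9,11,13)$ & $(2;2,11,\z5,9)$ & $V_{11}\subset\PP(1,1,2,3,5)$\\
110 & $X_{18,20}\subset\PP(2,4,5,7,9,13)$ & $(2;4,9,\z5,7)$ & $V_{10}\subset\PP(1,1,2,2,5)$\\
111 & $X_{18,20}\subset\PP(2,5,6,7,9,11)$ & $(2;6,\z5,7,9)$ & $V_{9,10}\subset\PP(1,1,2,3,5,8)$\\
\midrule
112 & $X_{6,6}\subset\PP(1,1,2,3,3,5)$ & $(3;3,\z2,\z1,\z1)$ & conic bundle over $\PP(1,1,2)$\\
113 & $X_{6,6}\subset\PP(1,2,2,3,3,4)$ & $(3;3,\z1,2,2)$ & $V_{4,4}\subset\PP(1,1,1,2,2,3)$\\
114 & $X_{6,9}\subset\PP(1,2,3,3,4,5)$ & $(3;3,\z2,\z1,4)$ & $dP_3$: $V_{2,3}\subset\PP_K(1,1,1,1,2)$\\
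115 & $X_{12,15}\subset\PP(1,3,4,5,6,11)$ & $(3;6,5,\z1,4)$ & $V_5\subset\PP(1,1,1,1,2)$\\
116 & $X_{9,12}\subset\PP(2,3,3,4,5,7)$ & $(3;3,\z4,\z2,5)$ & $dP_2$: $V_{3,4}\subset\PP_K(1,1,1,2,3)$\\
117 & $X_{12,15}\subset\PP(3,3,4,5,7,8)$ & $(3;3,\z5,4,7)$ & $V_{8,10}\subset\PP(1,2,2,3,5,7)$\\
\midrule
118 & $X_{6,8}\subset\PP(1,2,3,3,4,5)$ & $(4;\z2,\z1,5,\z3)$ & conic bundle over $\PP(1,2,3)$\\
119 & $X_{8,10}\subset\PP(1,2,3,4,5,7)$ & $(4;\z2,5,\z1,\z3)$ & conic bundle over $\PP(1,2,3)$\\
120 & $X_{8,12}\subset\PP(1,3,4,4,5,7)$ & $(4;4,\z3,\z1,5)$ & $dP_3$: $V_{2,3}\subset\PP_K(1,1,1,1,2)$\\
121 & $X_{10,12}\subset\PP(1,3,4,5,6,7)$ & $(4;6,\z1,5,\z3)$ & $dP_3$: $V_{2,3}\subset\PP_K(1,1,1,1,2)$\\
122 & $X_{10,12}\subset\PP(2,3,4,5,5,7)$ & $(4;\z2,5,5,\z3)$ & $dP_3$: $V_{2,3}\subset\PP_K(1,1,1,1,2)$\\
123 & $X_{12,14}\subset\PP(2,3,4,5,7,9)$ & $(4;\z2,7,3,5)$ & $V_{6,6}\subset\PP(1,1,2,2,3,5)$\\
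124 & $X_{18,20}\subset\PP(4,5,6,7,9,11)$ & $(4;6,5,9,\z7)$ & $V_{15}\subset\PP(1,2,3,5,7)$\\
\midrule
125 & $X_{10,15}\subset\PP(2,3,5,5,7,8)$ & $(5;5,\z3,2,7)$ & $V_{8,12}\subset\PP(1,3,4,4,5,7)$\\
\midrule
 & $X_{3,3}\subset\PP(1,1,1,1,1,2)$ & $(1;1,1,\z1,\z1)$ & $dP_3$: $V_{3,3}\subset\PP_K(1,1,1,1,3)$\\
\bottomrule
\end{longtable}}

\end{document}
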